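\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\de}{\partial}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\title[Sharp nondegeneracy for stable solutions]{Sharp nondegeneracy for stable solutions to the one-phase free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamburov and Wang proved that the free boundary of a stable classical solution to the one-phase problem in $\R^n$ has area at least $\vare(n)r^{n-1}$ in balls of radius $r$ centered on it. We determine the asymptotics of the best constant: $n\,\vare(n)^{1/n}\to\sqrt{8\pi e}$. The lower bound comes from testing stability with the capacitary potential of the zero phase. The upper bound comes from new stable solutions whose zero phase is a thin needle. We also show that the best constant in the linear growth estimate is $n^{-3/2}$ up to a logarithmic factor, and that in every dimension nondegeneracy holds for $\delta$-stable solutions if and only if $\delta>(n-2)/(n-1)$.
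\end{abstract}

\maketitle

\section{Introduction}

This paper is about how small a stable solution of the one-phase free boundary problem
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
 u\geq 0 & \quad \mbox{in } D, \\
 \Delta u=0 & \quad \mbox{in } \Omega:=\{x \in D: u(x)>0\}, \\
 |\nabla u|=1 & \quad \mbox{on } F:=\de\Omega \cap D
\end{aligned}\right.
\end{equation}
can be near its free boundary. A solution in a domain $D\subset\R^n$ is \emph{classical} if $F$ is a smooth hypersurface, with the positive phase $\Omega$ on one side and the zero phase $Z:=D\setminus\Omega$ on the other, and the continuous function $u$ is smooth in $\Omega$ up to $F$. We write $\mu:=\Hm^{n-1}\lfloor_F$, so that $\Delta u=\mu$. The unit normal to $F$ pointing into $\Omega$ is $N=\nabla u$, and $H=\Div_FN$ is the mean curvature. The volume of the unit ball of $\R^n$ is $\omega_n$.

Solutions of \eqref{eqn} are critical points of the Alt--Caffarelli functional \cite{AC}
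\[
J(u,D)=\int_D\big(|\nabla u|^2+1_{\{u>0\}}\big)\,dx .
\]
They are called \emph{stable} if the second variation of $J$ along compactly supported deformations of $D$ is nonnegative. For a classical solution this means (see \cite{CJK}) that
\begin{equation}\label{stability}
\int_F H\phi^2\,d\mu\leq\int_\Omega|\nabla\phi|^2\,dx\quad\text{for all }\phi\in C_0^\infty(D).
\end{equation}

Every classical solution in $B_1$ with $0\in F$ obeys the Lipschitz bound
\begin{equation}\label{lip}
|\nabla u|\leq C(n)\quad\text{in }\Omega\cap B_{1/2},
\end{equation}
see \cite{CS}. There is no corresponding lower bound in general: the radial solutions
\begin{equation}\label{radial}
\frac{a}{n-2}\Big(1-\Big(\frac{a}{|x|}\Big)^{n-2}\Big)^+,\qquad n\geq3,
\end{equation}
tend to zero with $a$. Nondegeneracy was proved for minimizers of $J$ in \cite{AC}, and for stable solutions by Kamburov and Wang. Their result \cite[Theorem 1.1]{KW} gives $\vare(n)>0$ such that every stable classical solution in $B_1$ satisfies
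\begin{equation}\label{nondeg}
\mu(B_r(x))\geq\vare(n)r^{n-1}\quad\text{for all }x\in F\cap B_{1/4},\ r\in(0,1/4).
\end{equation}
Consequently, for some $\gamma(n)>0$ and the same $x$ and $r$,
\begin{equation}\label{growth}
\sup_{B_r(x)}u\geq\gamma(n)r .
\end{equation}

This estimate underlies the compactness theory of stable solutions. Since it appeared, entire stable solutions have been classified for $n=3$ by Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS}, for $n=4$ by Fern\'andez-Real and Serra \cite{FS}, and for $n=5,6$ in a preprint of Long and Zhou \cite{LZ}. Basulto and Kamburov \cite[Theorem 1.6]{BK} have upgraded \eqref{growth}, by a compactness argument, to the pointwise bound $u\geq c(n)\dist(\cdot,F)$ in the positive phase. To our knowledge, neither the size of the constants nor the amount of stability that is needed has been determined. We address both questions.

From now on $\vare(n)$ and $\gamma(n)$ denote the \emph{largest} constants for which \eqref{nondeg} and \eqref{growth} hold for all stable classical solutions in $B_1\subset\R^n$. Our main result is the following.

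\begin{thm}\label{thm area}
The best constant in \eqref{nondeg} satisfies
\[
\lim_{n\to\infty}n\,\vare(n)^{1/n}=\sqrt{8\pi e}.
\]
Equivalently,
\[
\vare(n)=\omega_{n-1}\Big(\frac{2+o(1)}{\sqrt n}\Big)^{n-1}.
\]
\end{thm}

So in high dimensions a stable free boundary can have far less area than a hyperplane, and the extremal behavior is that of a thin cone of aperture $2/\sqrt n$. The constant in \eqref{growth}, on the other hand, decays only polynomially.

\begin{thm}\label{thm growth}
There is an absolute constant $c>0$ such that the best constant in \eqref{growth} satisfies
\[
\frac{c}{n^{3/2}\log n}\leq\gamma(n)\leq\frac{2+o(1)}{n^{3/2}} .
\]
\end{thm}

The lower bounds in both theorems only require $u$ to be a stable classical solution in the ball $B_r(x)$ itself. We do not know whether the logarithm in Theorem \ref{thm growth} is necessary, and we do not compute $\vare(n)$ in any fixed dimension.

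Our third result is sharp in each dimension. For $\delta\in(0,1]$, call a classical solution \emph{$\delta$-stable} if
\begin{equation}\label{delta}
\delta\int_F H\phi^2\,d\mu\leq\int_\Omega|\nabla\phi|^2\,dx\quad\text{for all }\phi\in C_0^\infty(D).
\end{equation}
This condition becomes weaker as $\delta$ decreases. It is modeled on $\delta$-stability for minimal hypersurfaces, for which see \cite{TZ,HLW}.

\begin{thm}\label{thm delta}
Let $n\geq2$ and $\delta\in(0,1]$. If $\delta>\frac{n-2}{n-1}$, there is $\vare(n,\delta)>0$ such that every $\delta$-stable classical solution in $B_r(x)$ with $x\in F$ satisfies
\[
\mu(B_r(x))\geq\vare(n,\delta)r^{n-1}\quad\text{and}\quad\sup_{B_r(x)}u\geq\vare(n,\delta)r .
\]
If $\delta\leq\frac{n-2}{n-1}$, neither estimate holds with any positive constant.
\end{thm}

The proof in \cite{KW} tests \eqref{stability} with $|\nabla(h-u)|$, where $h$ is the harmonic replacement of $u$, and runs a De Giorgi iteration on $F$ with the Michael--Simon inequality. We also use $h-u$, but not as a test function. Instead we use the fact that \eqref{stability} implies an inequality of Sternberg--Zumbrun type \cite{SZ} for \emph{every} function that is constant on $F$. We apply it to the capacitary potential of the zero phase, and use Brendle's sharp form \cite{Br} of the Michael--Simon inequality on the level sets of that potential. This gives a sharp lower bound for the capacity of $Z$ (Proposition \ref{prop capacity}). A second application, to a screened potential, gives the lower bound in Theorem \ref{thm growth}, which in turn lets us pass from capacity to area. Testing stability with the gradient of an auxiliary harmonic function is a familiar device for minimal hypersurfaces, see for instance \cite{CSZ}.

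The number $2$ has a simple heuristic explanation. On a thin tube $\{|y|=f(t)\}\subset\R\times\R^{n-1}$, the destabilizing potential is about $n/f^2$ and the cross-section has area proportional to $f^{n-2}$. Hardy's inequality for this weight compensates a potential of about $(nf'/2f)^2$, and the two balance when $f'=2/\sqrt n$. To prove the upper bounds we construct an exact solution of the free boundary conditions around a slightly steeper tube, and minimize $J$ above it. A calibration shows that the zero phase of the minimizer reaches the thin end of the tube.

The lower bounds in Theorems \ref{thm area} and \ref{thm growth} are proved in Section \ref{sec lower}, and the upper bounds in Section \ref{sec upper}. Section \ref{sec delta} is independent of these. It proves Theorem \ref{thm delta}, and in particular gives a short new proof of \eqref{nondeg}. The results that we quote are collected in the Appendix.

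\section{Proof of the lower bounds in Theorems \ref{thm area} and \ref{thm growth}}\label{sec lower}

In this section and the next, the constants $C,c>0$ \emph{do not depend on $n$}. They may depend on small parameters $\theta$ or $d$, which are fixed before $n$ is taken large. The same applies to $O(\cdot)$, and $o(1)$ refers to $n\to\infty$. We often use that $\omega_n^{1/n}\sim\sqrt{2\pi e/n}$ and $\omega_n/\omega_{n-1}\sim\sqrt{2\pi/n}$.

By density, \eqref{stability} and \eqref{delta} hold for Lipschitz functions with compact support in $\Omega\cup F$. For a smooth function $z$ put
\[
S:=\big(|\nabla^2z|^2-|\nabla|\nabla z||^2\big)^{1/2}.
\]
At a point where $\nabla z\neq0$, choose coordinates with $e_n=\nabla z/|\nabla z|$, and let $\Sigma$ be the level set of $z$ through the point. Then
\[
S^2=\sum_{i<n}\sum_{j\leq n}z_{ij}^2,\qquad |\nabla z||H_\Sigma|=\Big|\sum_{i<n}z_{ii}\Big|,\qquad |\nabla_\Sigma|\nabla z||^2=\sum_{i<n}z_{in}^2 .
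\]
Also $\Div(|\nabla z|\nabla z)=|\nabla z|(2\Delta z-\sum_{i<n}z_{ii})$. The Cauchy--Schwarz inequality therefore gives
\begin{align}
|\nabla z||H_\Sigma|+|\nabla_\Sigma|\nabla z||&\leq\sqrt n\,S,\label{point1}\\
\Div(|\nabla z|\nabla z)&\leq|\nabla z|\big(\sqrt n\,S+2|\Delta z|\big).\label{point2}
\end{align}

\begin{lem}\label{lem SZ}
Let $u$ be a stable classical solution in $D$, and let $z$ be smooth in $\Omega\cup F$ and constant on $F$. Then for every Lipschitz $\eta$ with compact support in $D$,
\[
\int_\Omega S^2\eta^2\,dx\leq\int_\Omega\big(|\nabla z||\nabla\eta|+|\eta\Delta z|\big)^2\,dx .
\]
\end{lem}

\begin{proof}
Let $\phi=|\nabla z|\eta$ and $V=\eta^2(\nabla^2z\,\nabla z-\Delta z\,\nabla z)$. On $F$ we have $\nabla z=z_NN$ and $\Delta z=z_{NN}+Hz_N$, so $V\cdot N=-H\phi^2$. Hence $\int_\Omega\Div V=\int_FH\phi^2\,d\mu$. Almost everywhere in $\Omega$,
\[
|\nabla\phi|^2-\Div V=-S^2\eta^2+|\nabla z|^2|\nabla\eta|^2+2\eta\Delta z\,\nabla z\cdot\nabla\eta+\eta^2(\Delta z)^2 .
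\]
By \eqref{stability}, the integral of the left-hand side is nonnegative.
\end{proof}

Suppose $0\in F$ and $\overline{B_r}\subset D$. Let $\sigma:=n(n-2)\omega_n$ be the capacity of the unit ball, and define the \emph{capacitary radius} $\rho(r)$ of $K_r:=Z\cap\overline{B_r}$ by
\[
\Capa(K_r)=\sigma\rho(r)^{n-2}.
\]
It is nondecreasing in $r$, and positive because $K_r$ has interior points. The next lemma is the heart of the lower bounds.

\begin{lem}\label{lem step}
Fix $\theta\in(0,1/10)$, and let $n$ be large depending on $\theta$. Let $u$ be a stable classical solution near $\overline{B_r}$ with $0\in F$. If $r':=r-\theta\sqrt n\,\rho(r)$ is positive, then
\[
\rho(r')\leq\exp\big(-2\theta e^{-6\theta}\big)\rho(r).
\]
\end{lem}

\begin{proof}
By scaling we may take $\rho(r)=1$. Let $z$ be the capacitary potential of $K_r$ in $\R^n$. It equals $1$ on $Z\cap B_r$, and it is harmonic in $\Omega\cap B_r$ and smooth up to $F\cap B_r$. By Lemma \ref{lem cap},
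\begin{equation}\label{capfacts}
\int_{\{z\leq t\}}|\nabla z|^2\,dx=t\sigma,\qquad|\{z>t\}|\leq\omega_nt^{-\frac n{n-2}}\qquad(0<t<1).
\end{equation}
Write $[g]:=(\int|\nabla z|^2|g|^2\,dx)^{1/2}$, and set
\[
\kappa:=e^{-4\theta n},\qquad\Lambda:=e^{-5\theta}\sqrt n,\qquad\beta:=e^{-\Lambda(r-r')}=\exp\big(-\theta e^{-5\theta}n\big).
\]

{\bf Step 1. A weighted Poincar\'e inequality.} We claim that
\begin{equation}\label{poincare}
[\eta]^2\leq2\beta^2\sigma+e^{-\theta/2}\Lambda^{-1}[\eta][\nabla\eta]
\end{equation}
for every Lipschitz $\eta$ with $0\leq\eta\leq1$ that vanishes outside $B_r$. Approximating $\eta$ by $(\eta-s)^+$ with $s\downarrow0$, we may assume that it has compact support in $B_r$.

The region where the gradient is small is controlled by \eqref{capfacts}. For $n\geq6$,
\begin{equation}\label{low}
\int_{\{|\nabla z|\leq\kappa\}}|\nabla z|^2\,dx\leq\kappa\sigma+\kappa^2|\{z>\kappa\}|\leq2\kappa^{1/2}\sigma\leq2\beta^2\sigma .
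\end{equation}

For a.e.\ $t\in(0,1)$, the set $\Sigma_t=\{z=t\}\cap B_r$ is a smooth hypersurface, relatively closed in $B_r$. By \eqref{capfacts} and the coarea formula, $\int_{\Sigma_t}|\nabla z|\leq\sigma$ for a.e.\ $t$. Thus $\Sigma_t\cap\{|\nabla z|>\kappa\}$ has area at most $\sigma/\kappa$. We apply H\"older's inequality and Theorem \ref{thm Brendle} to the function $|\nabla z|\eta^2$, and then use \eqref{point1}:
\[
\int_{\Sigma_t\cap\{|\nabla z|>\kappa\}}|\nabla z|\eta^2\leq\ell\int_{\Sigma_t}\big(\sqrt n\,S\eta^2+2|\nabla z|\eta|\nabla\eta|\big),
\]
where
\[
\ell:=\frac1{n-1}\Big(\frac{\sigma}{\kappa\,\omega_{n-1}}\Big)^{\frac1{n-1}}=\frac{e^{4\theta}+o(1)}{n}.
\]
Now integrate in $t$. Since $\int_\Omega S^2\eta^2\leq[\nabla\eta]^2$ by Lemma \ref{lem SZ}, the coarea formula and the Cauchy--Schwarz inequality give
\[
\int_{\{|\nabla z|>\kappa\}}|\nabla z|^2\eta^2\,dx\leq\ell(\sqrt n+2)[\eta][\nabla\eta].
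\]
For large $n$ we have $\ell(\sqrt n+2)\leq e^{-\theta/2}\Lambda^{-1}$. Together with \eqref{low}, this proves \eqref{poincare}.

\medskip
{\bf Step 2. Decay of the energy.} Take
\[
\eta(x)=\big(\min\{1,e^{-\Lambda(|x|-r')}\}-\beta\big)^+ .
\]
Then $|\nabla\eta|\leq\Lambda(\eta+\beta)$, so \eqref{poincare} gives
\[
[\eta]^2\leq2\beta^2\sigma+e^{-\theta/2}[\eta]\big([\eta]+\beta\sqrt\sigma\big).
\]
As $e^{-\theta/2}<1$, it follows that $[\eta]\leq C\beta\sqrt\sigma$.

\medskip
{\bf Step 3. Decay of the capacity.} The function $\phi=\eta(2z-1)^+$ equals $1-\beta$ on $K_{r'}$. It vanishes outside $\{z>1/2\}$, a set of volume at most $4\omega_n$ by \eqref{capfacts}. The sharp $L^1$ Sobolev inequality in $\R^n$, applied to $\phi^2$, and H\"older's inequality give $\|\phi\|_2\leq\frac4n\|\nabla\phi\|_2$. On the other hand,
\[
\|\nabla\phi\|_2\leq2[\eta]+\Lambda\|\phi\|_2+\Lambda\beta\sqrt{4\omega_n}.
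\]
Since $\Lambda\leq\sqrt n$, the middle term can be absorbed, and $\|\nabla\phi\|_2\leq C\beta\sqrt\sigma$. Therefore
\[
\rho(r')^{n-2}\leq C\beta^2=C\exp\big(-2\theta e^{-5\theta}n\big),
\]
which implies the lemma for large $n$.
\end{proof}

\begin{prop}\label{prop capacity}
If $u$ is a stable classical solution near $\overline{B_r}$ and $0\in F$, then
\[
\rho(r)\geq\frac{2-o(1)}{\sqrt n}\,r,
\]
where $o(1)$ depends only on $n$.
\end{prop}

\begin{proof}
Fix $\theta$, let $n$ be as in Lemma \ref{lem step}, and put $q=\exp(-2\theta e^{-6\theta})$. Suppose that
\[
r_\infty:=r-\frac{\theta\sqrt n\,\rho(r)}{1-q}>0 .
\]
Let $r_0=r$ and $r_{j+1}=r_j-\theta\sqrt n\,\rho(r_j)$. By induction, $r_j>r_\infty$ and $\rho(r_j)\leq q^j\rho(r)$. Then $\rho(r_\infty)=0$, which is impossible. So $\sqrt n\,\rho(r)\geq r(1-q)/\theta$, and $(1-q)/\theta\to2$ as $\theta\to0$.
\end{proof}

So far only the inequality \eqref{stability} for the smooth set $\Omega$ has been used. The equation \eqref{eqn} enters now. In the next two proofs we may assume, after shrinking the ball by an arbitrarily small amount and rescaling, that $u$ is a stable classical solution near $\overline{B_1}$, that $0\in F$, and that the ball in question is $B_1$.

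\begin{proof}[Proof of the lower bound in Theorem \ref{thm growth}]
By Theorem \ref{thm delta} it is enough to consider large $n$. Let $m=40n\log n$, and suppose for a contradiction that
\begin{equation}\label{smallM}
M:=\sup_{B_1}u\leq\frac1{2(\sqrt n+2)m}.
\end{equation}
Let $z$ solve
\[
\Delta z=m^2z\ \text{ in }\Omega\cap B_1,\qquad z-(1-u/M)\in H^1_0(\Omega\cap B_1),
\]
and put $z=1$ on $Z$, so that $z\in H^1(B_1)$. By the maximum principle, $0\leq z\leq1-u/M$. Hence $|\nabla z|=-z_N\geq1/M$ on $F\cap B_1$. In this proof we write
\[
[g]^2:=\int_\Omega(|\nabla z|^2+m^2z^2)|g|^2\,dx,\qquad I(r):=[1_{B_r}]^2 .
\]

{\bf Step 1. An upper bound for $I(1/2)$.} Let $\eta\geq0$ be Lipschitz with compact support in $B_1$. By \eqref{point2} and Lemma \ref{lem SZ},
\[
\int_F|\nabla z|^2\eta^2\,d\mu=\int_\Omega\Div(\eta^2|\nabla z|\nabla z)\,dx\leq(\sqrt n+2)[\eta]\big([\nabla\eta]+m[\eta]\big).
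\]
Multiplying the equation by $z\eta^2$, we also get
\[
[\eta]^2=\int_F|\nabla z|\eta^2\,d\mu-2\int_\Omega z\eta\nabla z\cdot\nabla\eta\,dx\leq M\int_F|\nabla z|^2\eta^2\,d\mu+\frac2m[\eta][\nabla\eta].
\]
With \eqref{smallM}, these two inequalities give $[\eta]\leq\frac5m[\nabla\eta]$. It follows that $I(r)\leq\frac14I(r+10/m)$ whenever $r+10/m<1$. Multiplying the equation by $(1-z)\eta^2$ with a standard cutoff shows that $I(3/4)\leq Cm^2\omega_n$. Therefore
\begin{equation}\label{Iupper}
I(1/2)\leq Cm^24^{-n\log n}\omega_n .
\end{equation}

\medskip
{\bf Step 2. A lower bound for $I(1/2)$.} Caccioppoli's inequality with a cutoff of width $1/(2n)$ gives
\[
\int_{B_{1/2}}|\nabla u|^2\,dx\leq Cn^2M^2|B_{1/2}|\leq\tfrac14|B_{1/2}|.
\]
By Lemma \ref{lem Weiss}, $|\Omega\cap B_{1/2}|\geq\frac14|B_{1/2}|$. Let $\bar z$ be the mean of $z$ on $B_{1/2}$. Poincar\'e's inequality holds on this ball with constant $1$ in every dimension \cite{PW}, so $\int_{B_{1/2}}(z-\bar z)^2\leq I(1/2)$. Integrating $\bar z^2\leq2z^2+2(z-\bar z)^2$ over $\Omega\cap B_{1/2}$ then gives $\bar z^2|B_{1/2}|\leq16I(1/2)$. Hence
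\[
\int_{B_{1/2}}(|\nabla z|^2+z^2)\,dx\leq CI(1/2).
\]
Multiplying $z$ by a cutoff and using Proposition \ref{prop capacity}, we obtain
\[
CI(1/2)\geq\Capa(K_{1/4})\geq n^{-n}\omega_n .
\]
Since $\log4>1$, this contradicts \eqref{Iupper} for large $n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm area}]
We may assume that $\mu(B_1)\leq\omega_n(2/\sqrt n)^n$. As in \cite{KW}, let $h$ be the harmonic function in $B_1$ with the boundary values of $u$, and let $v=h-u$. Then $v\in H^1_0(B_1)$, $v\geq0$, $-\Delta v=\mu$, and $v=h$ on $Z$. In particular,
\begin{equation}\label{intv}
\int_{B_1}v\,dx=\int_{B_1}\frac{1-|x|^2}{2n}\,d\mu\leq\mu(B_1).
\end{equation}
Being positive and harmonic, $h$ satisfies
\begin{equation}\label{harnack}
|\nabla\log h(x)|\leq\frac n{1-|x|},\qquad h(x)\geq\frac{1-|x|}{(1+|x|)^{n-1}}h(0).
\end{equation}

Fix $d\in(0,1/4)$ and let $n$ be large. For $p\in F\cap B_{1-d}$, the first inequality in \eqref{harnack} and the growth estimate just proved give
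\[
h(p)\geq e^{-2}\sup_{B_{d/n}(p)}h\geq e^{-2}\sup_{B_{d/n}(p)}u\geq n^{-3}.
\]
Taking $p=0$ and using the second inequality, we get $h\geq3^{-n}$ in $B_{1-d}$. By \eqref{intv},
\[
|Z\cap B_{1-d}|\leq3^n\mu(B_1)\leq\omega_n(6/\sqrt n)^n .
\]
So for each $x\in K_{1-2d}$, the ball $B_{7/\sqrt n}(x)\subset B_{1-d}$ is not contained in $Z$, and therefore meets $F$. Using \eqref{harnack} once more,
\[
v=h\geq t:=n^{-3}e^{-7\sqrt n/d}\quad\text{on }K_{1-2d}.
\]
Consequently
\[
\Capa(K_{1-2d})\leq\frac1{t^2}\int_{B_1}|\nabla\min\{v,t\}|^2\,dx=\frac1{t^2}\int_{B_1}\min\{v,t\}\,d\mu\leq\frac{\mu(B_1)}t .
\]
Since $t^{1/n}\to1$, Proposition \ref{prop capacity} yields
\[
n\,\mu(B_1)^{1/n}\geq(1-2d)\sqrt{8\pi e}-o(1),
\]
uniformly in $u$. As $d$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{thm area} and \ref{thm growth}}\label{sec upper}

A stable solution remains stable when it is regarded as a function of one more variable. This shows that $\vare(n+1)\leq2\vare(n)$ and $\gamma(n+1)\leq\gamma(n)$. It is therefore enough to treat large \emph{even} $n$.

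Fix $\theta\in(0,1/10)$. By the Weierstrass theorem, applied to the derivative, there is a real polynomial $P$ with
\begin{equation}\label{P}
\begin{gathered}
P>0\ \text{ and }\ 0<P'\leq2+3\theta\quad\text{on }[-6,6],\\
P(0)\leq\theta,\qquad P'\geq2+2\theta\quad\text{on }[0,6].
\end{gathered}
\end{equation}
Constants may now depend on $P$. Write $x=(t,y)\in\R\times\R^{n-1}$, put $f=P/\sqrt n$, and consider the tube and its lateral boundary
\[
T=\{|t|\leq6,\ |y|\leq f(t)\},\qquad\Gamma=\{|t|\leq6,\ |y|=f(t)\}.
\]
A function is called \emph{axisymmetric} if it depends only on $t$ and $|y|$. The upper bounds will follow from the next statement.

\begin{prop}\label{prop example}
For large even $n$ there is a stable classical solution $u$ in $B_3$ such that
\[
Z\subset T,\qquad F\cap B_\theta\neq\emptyset,\qquad u(t,y)\leq n^{-3/2}\big(P(t)+o(1)\big).
\]
\end{prop}

We first solve the free boundary conditions exactly on $\Gamma$. Let
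\[
v(x)=\frac1{(n-2)|\Sph^{n-1}|}\int_\Gamma|x-x'|^{2-n}\,d\Hm^{n-1}(x').
\]
The area of $\Gamma$ is at most $13|\Sph^{n-2}|f(6)^{n-2}$, and the mean of $|\cdot-x'|^{2-n}$ on any ball of radius $s$ is at most $\frac n2s^{2-n}$. Hence
\begin{equation}\label{meanv}
\frac1{|B|}\int_Bv\,dx\leq\Big(\frac C{\sqrt n}\Big)^{n-2}\quad\text{for every ball $B$ of radius at least }\theta/2 .
\end{equation}

\begin{lem}\label{lem tube}
For large even $n$ there is an axisymmetric harmonic function $h$ in $B_5$ such that $h=v$ in $T\cap B_5$ and
\begin{equation}\label{hasym}
h(t,y)=n^{-3/2}\big(P(t)+O(n^{-1/2})\big).
\end{equation}
Moreover, $U:=h-v$ satisfies $U>-\lambda_0$ in $B_4$, where $\lambda_0:=n^{-3n/4}$.
\end{lem}

\begin{proof}
{\bf Step 1. Holomorphic extension from the axis.} Let $k=(n-2)/2$, an integer, and $c_n=|\Sph^{n-2}|/((n-2)|\Sph^{n-1}|)\leq1$. For real $t\in(-5,5)$,
\[
v(t,0)=c_n\int_{-6}^6\Phi(t,s)\,ds,\qquad\Phi(t,s):=\frac{f(s)^{2k}\sqrt{1+f'(s)^2}}{\big((s-t)^2+f(s)^2\big)^k}.
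\]
On the complex disc $|s|\leq7$ both $f$ and $f'$ are $O(n^{-1/2})$, so $\Phi$ is meromorphic in $s$ there. For complex $|t|\leq5$ and $|\zeta|\leq2$, the contraction principle shows that
\[
s=t+\zeta f(s)
\]
has exactly one solution $s(t,\zeta)$ with $|s|\leq6$. It is holomorphic in $(t,\zeta)$, and $f(s(t,\zeta))=f(t)+O(1/n)$. Under the substitution $s=s(t,\zeta)$,
\[
\Phi(t,s)\,ds=\frac{R(t,\zeta)\,d\zeta}{(1+\zeta^2)^k},\qquad R(t,\zeta):=\frac{f(s)\sqrt{1+f'(s)^2}}{1-\zeta f'(s)}=f(t)+O(1/n).
\]

For real $t$ we have $f(t)\geq c/\sqrt n$. The poles of $\Phi(t,\cdot)$ in $|s|\leq6$ are $s(t,\pm i)=t\pm if(t)+O(1/n)$, so only $s(t,i)$ lies in the upper half-plane. The substitution is biholomorphic near $\zeta=i$, and so preserves the residue. Let $\mathcal C$ be the positively oriented boundary of the upper half of the disc $|\zeta|<2$, and let $\mathcal C'$ be the upper half of the circle $|s|=6$, run from $-6$ to $6$. By the residue theorem,
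\[
v(t,0)=c_n\oint_{\mathcal C}\frac{R(t,\zeta)\,d\zeta}{(1+\zeta^2)^k}+c_n\int_{\mathcal C'}\Phi(t,s)\,ds=:a(t).
\]
The right-hand side is holomorphic in the disc $|t|<5$. Its second term is $O((C/\sqrt n)^{n-2})$. On the circular part of $\mathcal C$ we have $|1+\zeta^2|\geq3$, and by the Beta integral
\[
c_n\int_{-2}^2\frac{d\zeta}{(1+\zeta^2)^k}=\frac1{n-3}+O(3^{-k}).
\]
We conclude that $a(t)=n^{-3/2}(P(t)+O(n^{-1/2}))$ uniformly in the complex disc $|t|<5$.

\medskip
{\bf Step 2. The function $h$.} Define
\[
h(t,y)=\frac1{|\Sph^{n-2}|}\int_{\Sph^{n-2}}a(t+iy\cdot\omega)\,d\omega,\qquad(t,y)\in B_5 .
\]
This function is real, harmonic and axisymmetric. It satisfies \eqref{hasym}, because the mean of $|y\cdot\omega|$ is at most $|y|/\sqrt{n-1}$. An axisymmetric harmonic function is determined near the axis by its values on the axis, as one sees by expanding it in powers of $|y|^2$. So $h=v$ near the axis, and by analyticity and continuity in all of $T\cap B_5$.

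\medskip
{\bf Step 3. The negative part of $U$.} The function $U^-=(v-h)^+$ is continuous, and harmonic where it is positive. Hence it is subharmonic in $B_5$. As $U^-\leq v$, \eqref{meanv} gives $U^-\leq(C/\sqrt n)^{n-2}$ in $B_{9/2}$. If $|y|\geq3f(6)$, then $v\leq13\cdot2^{2-n}<h$. Thus $\{U^->0\}$ occupies at most a fraction $(C/\sqrt n)^{n-1}$ of any ball of radius $1/2$. A second use of the mean value inequality gives $U^-\leq(C/\sqrt n)^{2n-3}<\lambda_0$ in $B_4$.
\end{proof}

The function $U$ is locally Lipschitz in $B_5$, vanishes on $T$, and satisfies $\Delta U=\Hm^{n-1}\lfloor_\Gamma$. From outside $T$ it is smooth up to $\Gamma$, with normal derivative $1$. It need not be stable, and we use it only as a barrier.

\begin{proof}[Proof of Proposition \ref{prop example}]
{\bf Step 1. A minimization problem.} For $\lambda\in[\lambda_0,2\lambda_0]$ we minimize
\[
J_T(w)=\int_{B_3}\big(|\nabla w|^2+1_{T\cap\{w>0\}}\big)\,dx
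\]
among $w\in H^1(B_3)$ with the positive boundary values $U+\lambda$. Minimizers exist. They are nonnegative, subharmonic, locally Lipschitz and continuous up to $\de B_3$, and they are harmonic in $B_3\setminus T$ and wherever they are positive. The standard proofs of these facts (see \cite{AC}) use only that the weight $1_T$ is nonnegative and bounded.

The identity
\begin{equation}\label{lattice}
J_T(\max\{w,\tilde w\})+J_T(\min\{w,\tilde w\})=J_T(w)+J_T(\tilde w)
\end{equation}
and compactness show that there is a largest minimizer $u_\lambda$, and that it is nondecreasing in $\lambda$. Being the largest, it is axisymmetric. As $\lambda\downarrow\lambda_0$, the functions $u_\lambda$ decrease to a minimizer lying above $u_{\lambda_0}$, hence to $u_{\lambda_0}$. The maximum principle gives
\begin{equation}\label{sandwich}
U\leq u_\lambda\leq h+\lambda\ \text{ in }B_3,\qquad u_\lambda>\max\{U,0\}\ \text{ in }B_3\setminus T .
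\end{equation}

\medskip
{\bf Step 2. The zero set does not touch $\Gamma$.} Suppose $u_\lambda(p)=0$ for some $p\in\Gamma\cap B_3$, and let $\nu$ be the outer normal to $T$ at $p$. A blow-up $u_*$ of $u_\lambda$ at $p$ minimizes in $B_1$ the functional $J_*$ obtained from $J_T$ by replacing $T$ with $\{x\cdot\nu<0\}$. By Lemma \ref{lem linear}, $u_*=\alpha\,x\cdot\nu$ in $\{x\cdot\nu>0\}$. Hopf's lemma for $u_\lambda-U$ shows that $\alpha>1$.

Take $0\leq\varphi\in C_0^\infty(B_1)$ with $\varphi(0)>0$, and let $\psi_s=\alpha(x\cdot\nu+s\varphi)^+$. For small $s>0$,
\[
J_*(\psi_s)=J_*(\psi_0)-s(\alpha^2-1)\int_{\{x\cdot\nu=0\}}\varphi+o(s)<J_*(\psi_0).
\]
Since $\min\{u_*,\psi_s\}=\psi_0$ in $\{x\cdot\nu>0\}$, we have $J_*(\min\{u_*,\psi_s\})\geq J_*(\psi_0)$. The analogue of \eqref{lattice} now gives $J_*(\max\{u_*,\psi_s\})<J_*(u_*)$, a contradiction.

Thus $\{u_\lambda=0\}$ is a compact subset of $G:=B_3\cap\operatorname{int}T$, and $u_\lambda$ minimizes $J$ in $G$. A small compactly supported deformation of $B_3$ keeps the zero set inside $G$, so $J-J_T$ is constant along it. It follows that $u_\lambda$ is a stable critical point of $J$ in $B_3$.

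\medskip
{\bf Step 3. For $\lambda$ slightly larger than $\lambda_0$, the solution is classical.} By Proposition \ref{prop min}(a) and symmetry, singular points lie on the axis. A blow-up at such a point is an axisymmetric minimizing cone. It has no free boundary point on the axis other than its vertex, since a further blow-up there would be a positive multiple of $|y|$, which is not harmonic. So the cone has an isolated singularity.

Next we show that for $\lambda>\lambda_0$, the function $u_\lambda$ is positive on the free boundary of $u_{\lambda_0}$. By Step 2 and the strong maximum principle, $u_\lambda>u_{\lambda_0}$ on $\de G$. Hence there is a smooth domain $G'\Subset G$ containing $\{u_{\lambda_0}=0\}$ such that $u_\lambda>u_{\lambda_0}(\cdot+\tau)$ on $\de G'$ for all small $\tau\in\R^n$. Both functions minimize $J$ in $G'$. By \eqref{lattice} and the maximality of $u_\lambda$, we get $u_\lambda\geq u_{\lambda_0}(\cdot+\tau)$ in $G'$, which proves the assertion.

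Now suppose that $u_{\lambda_j}$ has a singular point $x_j$ for some sequence $\lambda_j>\lambda_0$ tending to $\lambda_0$. These points lie in the compact set $\{u_{\lambda_0}=0\}$. By Proposition \ref{prop min}(b), a subsequence converges to a singular point $x_\infty$ of $u_{\lambda_0}$, and $x_j\neq x_\infty$ by the previous paragraph. Rescale $u_{\lambda_0}$ and $u_{\lambda_j}$ about $x_\infty$ by the factor $|x_j-x_\infty|$. Along a subsequence we obtain a minimizing cone with an isolated singularity, and above it a global minimizer with a singular point on the unit sphere. This contradicts Proposition \ref{prop min}(c).

We may therefore fix $\lambda\in(\lambda_0,2\lambda_0]$ such that $u:=u_\lambda$ is a stable classical solution in $B_3$. In view of \eqref{hasym} and \eqref{sandwich}, it only remains to show that $F$ meets $B_\theta$.

\medskip
{\bf Step 4. A calibration inequality.} The argument is in the spirit of the subcalibrations of \cite{DP}. Let $w_0=(\lambda-\dist(\cdot,\de B_3))^+$. Define $w=u-U\geq0$ in $B_3$ and $w=w_0$ outside $B_3$, and put
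\[
\mathcal E(w)=\int_{\R^n}|\nabla w|^2\,dx+|T\cap\{w>0\}|-2\int_\Gamma w\,d\Hm^{n-1}.
\]
Since $U=0$ on $T$ and $\int_{B_3}\nabla U\cdot\nabla(w-w_0)=-\int_\Gamma(w-w_0)$, the inequality $J_T(u)\leq J_T(U+w_0)$ gives
\begin{equation}\label{Esmall}
\mathcal E(w)\leq\mathcal E(w_0)\leq2|\{w_0>0\}|\leq C^n\lambda\omega_n .
\end{equation}

Let $e_t$ be the unit vector along the axis, and consider the vector fields
\[
\xi=\frac{y/|y|-f'(t)e_t}{\sqrt{1+f'(t)^2}},\qquad Y=\frac{(n-4-\theta)\,y/|y|-\sqrt n\,e_t}{|y|}.
\]
The field $\xi$ has unit length, and on $\Gamma$ it is the outer normal to $T$. Direct computation gives, for large $n$,
\begin{align*}
\Div Y-|Y|^2&=\frac{(1+\theta)(n-4-\theta)-n}{|y|^2}\geq0,\\
Y\cdot\xi-\Div\xi&=\frac{P'(t)-2-\theta}{|y|\sqrt{1+f'^2}}+\frac{f''}{(1+f'^2)^{3/2}} .
\end{align*}
By \eqref{P}, the second expression is at least $\theta/(2|y|)$ in $T\cap\{t>0\}$ and at least $-3/|y|$ in $T\cap\{t<0\}$.

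Let $\chi=1_{T\cap\{w>0\}}$. We expand the square below and use $\int\Div(w^2Y)=0$ and $\int_T\Div(w\xi)=\int_\Gamma w$. The singularities of the fields cause no difficulty, since $w$ is bounded and the axis has codimension $n-1>2$. The result is
\begin{align*}
0&\leq\int_{\R^n}|\nabla w+wY-\chi\xi|^2\,dx\\
&=\mathcal E(w)-\int_{\R^n}w^2(\Div Y-|Y|^2)\,dx-2\int_Tw\,(Y\cdot\xi-\Div\xi)\,dx .
\end{align*}
We have $w\leq1$ in $T$, and $\int_{\{|y|<s\}}|y|^{-1}dy=\frac{n-1}{n-2}\omega_{n-1}s^{n-2}$. Using \eqref{Esmall} and $\lambda\leq2n^{-3n/4}$, we arrive at
\begin{equation}\label{calib}
\theta\int_{T\cap\{t>0\}}\frac w{|y|}\,dx\leq6\int_{T\cap\{t<0\}}\frac w{|y|}\,dx+C^n\lambda\omega_n\leq C\omega_{n-1}f(0)^{n-2}.
\end{equation}

\medskip
{\bf Step 5. The free boundary meets $B_\theta$.} Otherwise $u$ is positive, hence harmonic, in $B_\theta$. By \eqref{sandwich}, the harmonic function $h-u$ is at most $v$ there. The mean value property, \eqref{meanv} and \eqref{hasym} then give $u\geq cn^{-3/2}$ in $B_{\theta/2}$. Recall that $w=u$ in $T\cap B_3$. Keeping only $\theta/8<t<\theta/4$ on the left of \eqref{calib}, we get
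\[
cn^{-3/2}P(\theta/8)^{n-2}\leq CP(0)^{n-2}.
\]
This is false for large $n$, because $P(\theta/8)>P(0)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm area} and \ref{thm growth}]
Let $u$ be as in Proposition \ref{prop example}, take $x_0\in F\cap B_\theta$, and let $r=1/5$. Then $u$ is a stable classical solution in $B_1(x_0)$, and
\[
F\cap B_r(x_0)\subset\{|t|\leq r+\theta,\ |y|\leq f(r+\theta)\}.
\]
Choose a cutoff $\varphi\geq0$ equal to $1$ on this cylinder, supported in $\{|t|\leq1,\ |y|\leq(1+\theta)f(r+\theta)\}$, and with $|\Delta\varphi|\leq Cn^2$. As $\Delta u=\mu$ and $0\leq u\leq1$,
\[
\mu(B_r(x_0))\leq\int u\Delta\varphi\,dx\leq Cn^2\omega_{n-1}\Big(\frac{(1+\theta)P(r+\theta)}{\sqrt n}\Big)^{n-1}.
\]
Also $\sup_{B_r(x_0)}u\leq n^{-3/2}(P(r+\theta)+o(1))$. By \eqref{P},
\[
P(r+\theta)\leq\theta+(2+3\theta)(r+\theta),
\]
and the right-hand side tends to $2r$ as $\theta\to0$. Letting first $n\to\infty$ and then $\theta\to0$, we obtain
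\[
\limsup_{n\to\infty}n\,\vare(n)^{1/n}\leq\sqrt{8\pi e},\qquad\limsup_{n\to\infty}n^{3/2}\gamma(n)\leq2. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm delta}}\label{sec delta}

Suppose first that $0<\delta\leq\frac{n-2}{n-1}$, so that $n\geq3$. For $\phi\in C_0^\infty(\R^n)$,
\[
0\leq\int_{\{|x|>a\}}\Big|\nabla\phi+\frac{(n-2)x}{|x|^2}\phi\Big|^2dx=\int_{\{|x|>a\}}|\nabla\phi|^2\,dx-\frac{n-2}a\int_{\de B_a}\phi^2 .
\]
The solutions \eqref{radial} have $H=(n-1)/a$, so they are $\delta$-stable in $\R^n$. Both their supremum and the area of their free boundary tend to zero with $a$. This proves the second assertion.

Now let $\delta>\frac{n-2}{n-1}$. In the rest of this section constants depend on $n$ and $\delta$. As before, we may assume that $u$ is defined near $\overline{B_1}$, that $0\in F$, and that the ball in question is $B_1$. We run a De Giorgi iteration on truncations of $|\nabla u|$; compare \cite{Be} for stable minimal hypersurfaces. The truncations are chosen to satisfy the boundary condition of \eqref{delta} exactly, so the sign of $H$ plays no role.

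\medskip
{\bf Step 1. The test functions.} Let $\alpha$ be the midpoint of $(\frac{n-2}{n-1},\delta)$, and let $w=|\nabla u|^\alpha$ in $\Omega\cup F$. The formulas preceding \eqref{point1}, with $z=u$, give the refined Kato inequality $|\nabla|\nabla u||^2\leq(n-1)S^2$. Hence, where $w>0$,
\[
\Delta w=\alpha|\nabla u|^{\alpha-2}\big(S^2-(1-\alpha)|\nabla|\nabla u||^2\big)\geq0 .
\]
This is the classical subharmonicity of Stein and Weiss \cite{SW}. On $F$ we have $w=1$ and $w_N=\alpha u_{NN}=-\alpha H$.

Put $k_*=(1-\alpha/\delta)/2$. For $k\in(0,k_*]$ define
\[
\Psi=\big((w-k)^+\big)^b,\qquad b=\frac{\delta(1-k)}\alpha\in\Big[\frac{\delta+\alpha}{2\alpha},\frac\delta\alpha\Big]\subset(1,\infty).
\]
Then $\Psi\in C^1$ and $\Psi^2\in C^2$ in $\Omega\cup F$, and
\[
\Psi_N=-\delta H\Psi\ \text{ on }F,\qquad\Psi\Delta\Psi\geq(1-1/b)|\nabla\Psi|^2\ \text{ in }\{w>k\}.
\]
For $\eta\in C_0^\infty(B_{1/2})$, integration by parts gives
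\[
\int_\Omega|\nabla(\Psi\eta)|^2\,dx=\int_\Omega\Psi^2|\nabla\eta|^2\,dx-\int_{\{w>k\}}\eta^2\Psi\Delta\Psi\,dx+\delta\int_FH\Psi^2\eta^2\,d\mu .
\]
So \eqref{delta} implies
\begin{equation}\label{cacc}
\int_\Omega|\nabla\Psi|^2\eta^2\,dx\leq C\int_\Omega\Psi^2|\nabla\eta|^2\,dx,
\end{equation}
with $C$ independent of $k$.

\medskip
{\bf Step 2. The iteration.} Let $0\leq\eta\leq1$ and $\psi=\Psi^2\eta^2$. By \eqref{eqn} and \eqref{lip},
\[
\int_F\psi\,d\mu=-\int_\Omega\nabla\psi\cdot\nabla u\,dx\leq C\int_\Omega|\nabla\psi|\,dx .
\]
We apply the Sobolev inequality to the $BV$ function $\psi1_\Omega$, and then use \eqref{cacc} and the bound $\Psi\leq C$:
\[
\|\psi\|_{L^{n/(n-1)}(\Omega)}\leq C\int_\Omega|\nabla\psi|\,dx\leq C\|\nabla\eta\|_\infty\,|\{w>k\}\cap\operatorname{supp}\eta| .
\]
Let $k_j=(1-2^{-j-1})k_*$, $r_j=(1+2^{-j})/8$ and $V_j=|\{w>k_j\}\cap B_{r_j}|$. Take $k=k_j$, and take for $\eta$ a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. Chebyshev's inequality gives
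\[
V_{j+1}\leq C^{j+1}V_j^{\frac n{n-1}} .
\]
If $V_0$ were smaller than a constant $c>0$, then $V_j$ would tend to zero. But $V_j\geq|\{w>k_*\}\cap B_{1/8}|>0$, since $w(0)=1$. Therefore $V_0\geq c$, and $\int_{B_{1/4}}|\nabla u|^2\geq c$.

\medskip
{\bf Step 3. Conclusion.} By Caccioppoli's inequality, $\sup_{B_{1/2}}u\geq c$. The harmonic replacement $h\geq u$ in $B_1$ then satisfies $h\geq c$ in $B_{1/2}$, by Harnack's inequality. By \eqref{lip}, $v=h-u\geq c-C|x|$ there. Now \eqref{intv} gives $\mu(B_1)\geq\int_{B_1}v\geq c$. \qed

\appendix
\section{Auxiliary results}

The following is the sharp Michael--Simon inequality, in the codimension one case.

\begin{thm}[Brendle \cite{Br}]\label{thm Brendle}
Let $\Sigma\subset\R^n$, $n\geq3$, be a smooth hypersurface with mean curvature $H_\Sigma$, and let $g\geq0$ be Lipschitz with compact support in $\Sigma$. Then
\[
(n-1)\,\omega_{n-1}^{\frac1{n-1}}\Big(\int_\Sigma g^{\frac{n-1}{n-2}}\Big)^{\frac{n-2}{n-1}}\leq\int_\Sigma\big(|\nabla_\Sigma g|+|H_\Sigma|g\big).
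\]
\end{thm}

For a compact set $K\subset\R^n$, $n\geq3$, the capacity $\Capa(K)$ is the infimum of $\int|\nabla\phi|^2$ over $\phi\in C_0^\infty(\R^n)$ with $\phi\geq1$ on $K$. The capacitary potential $z$ is the corresponding minimizer in $\dot H^1(\R^n)$.

\begin{lem}\label{lem cap}
If $\Capa(K)=n(n-2)\omega_n$, then for $0<t<1$,
\[
\int_{\{z\leq t\}}|\nabla z|^2\,dx=t\Capa(K),\qquad|\{z>t\}|\leq\omega_nt^{-\frac n{n-2}}.
\]
\end{lem}

\begin{proof}
The measure $-\Delta z$ has mass $\Capa(K)$, and $z=1$ almost everywhere with respect to it. Testing with $\min\{z,t\}$ gives the identity. It follows that $\min\{z/t,1\}$ has Dirichlet energy $\Capa(K)/t$. By symmetrization, the ball of volume $|\{z>t\}|$ has capacity at most $\Capa(K)/t$, which is the second claim.
\end{proof}

\begin{lem}\label{lem Weiss}
If $u$ is a classical solution near $\overline{B_r}$ and $0\in F$, then $J(u,B_r)\geq\frac12|B_r|$.
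\end{lem}

\begin{proof}
By Weiss's monotonicity formula \cite{W1}, the quantity $s^{-n}J(u,B_s)-s^{-n-1}\int_{\de B_s}u^2$ is nondecreasing in $s$. As $s\to0$ it tends to its value for the half-space solution, which is $\omega_n/2$.
\end{proof}

\begin{lem}[{\cite[Lemma 11.17]{CS}}]\label{lem linear}
Let $u\geq0$ be Lipschitz near $p$ and harmonic in $\{u>0\}$, with $u(p)=0$. Suppose that a ball $B\subset\{u>0\}$ has $p$ on its boundary, with inner normal $\nu$ at $p$. Then there is $\alpha>0$ such that $u(x)=\alpha(x-p)\cdot\nu+o(|x-p|)$ as $x\to p$ nontangentially in $B$.
\end{lem}

Finally we recall three facts about minimizers of $J$. Parts (a) and (b) follow from \cite{AC,KN,W2}. Part (c) is due to De Silva, Jerison and Shahgholian \cite[Theorem 1.1 (ii) and (vi)]{DJS}.

\begin{prop}\label{prop min}
\textup{(a)} A minimizer is a classical solution outside a relatively closed singular set of Hausdorff dimension at most $n-3$. Its blow-ups at free boundary points are nonzero global minimizers, homogeneous of degree one.

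\textup{(b)} A sequence of minimizers whose free boundaries meet a fixed compact set has a subsequence converging locally uniformly to a minimizer. Limits of singular points are singular points of the limit.

\textup{(c)} Let $U_0$ be a homogeneous global minimizer whose only singular point is the origin. If $V\geq U_0$ is a global minimizer, then either $V=U_0$ or the free boundary of $V$ is smooth.
\end{prop}

\end{document}
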